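\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{Infinite rate mutually catalytic branching:\\
A short proof of coexistence and noncoexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klenke and Mytnik [\textit{Ann. Probab.} \textbf{40} (2012) 103--129] gave
Green function criteria for coexistence and for noncoexistence of the two
types in infinite rate mutually catalytic branching. We derive both criteria
from one formula, which has a short proof. For unit initial masses, the
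expected product of the limiting total masses is at most the probability that
two independent migration chains never meet, and equality holds under a
logarithmic condition on their meeting time.
\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

Let $S$ be a countable set. Let $\A$ be a nonnegative matrix on $S$ whose
columns sum to one and whose row sums are bounded, and put
\[
\CA:=\A-I,\qquad a_t:=e^{t\CA}.
\]
Thus $a_t(k,l)$ is the probability that the Markov chain with $q$-matrix
$\CA^T$ moves from $l$ to $k$ in time $t$. The mutually catalytic branching
model of Dawson and Perkins \cite{DP} is the system
\[
dY_{i,t}(k)=\CA Y_{i,t}(k)\,dt+\sqrt{\gamma Y_{1,t}(k)Y_{2,t}(k)}\;dB_{i,t}(k),
\qquad k\in S,\ i=1,2,
\]
driven by independent Brownian motions. It describes two migrating
populations, each of which branches only in the presence of the other. Dawson
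and Perkins asked whether two finite populations can both survive forever. For
symmetric random walks, they found that this is possible exactly in the
transient case.

Klenke and Mytnik \cite{KM2} showed that $Y$ has a limit $X$ as
$\gamma\to\infty$, the \emph{infinite rate mutually catalytic branching
process}. In the limit no site carries both types, so $X_t(k)$ lies in the
boundary
\[
E:=\{(u,v)\in[0,\infty)^2:\ uv=0\}
\]
of the quadrant.

We work with the construction of $X$ due to Klenke and Oeler \cite{KO}. Let $B$
be a planar Brownian motion started at $z\in[0,\infty)^2$, let $\tau$ be its
hitting time of $E$, and let $Q_z$ be the law of $B_\tau$. The coordinates of
$B$ are independent, so $\P[\tau>t]=O(1/t)$ and $\E[\tau^{1/2}]<\infty$. Hence
optional stopping applies, and $Q_z$ has mean $z$.

Fix $x=(x_1,x_2)\in E^S$ with finite total mass. For $\ve>0$, define a process
$X^\ve$ with $X^\ve_0=x$ by alternating two steps.
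\begin{itemize}
\item \emph{Migration.} For $n\ge0$ and $n\ve\le t<(n+1)\ve$, let
$X^\ve_{i,t}=a_{t-n\ve}X^\ve_{i,n\ve}$.
\item \emph{Resampling.} At time $n\ve$, $n\ge1$, independently for all
$k\in S$, replace $z=X^\ve_{n\ve-}(k)$ by a sample from $Q_z$.
\end{itemize}

\setcounter{theorem}{-1}
\begin{theorem}[Theorem 1 of \cite{KO}]\label{T0}
As $\ve\to0$, the processes $X^\ve$ converge in distribution to the process $X$
with $X_0=x$, in the Skorohod space of paths in $([0,\infty)^2)^S$.
\end{theorem}

Here the state space carries the product topology. (The result is proved in
\cite{KO} for a finer, weighted $\ell^1$ topology.)

The coexistence problem for $X$ was treated by Klenke and Mytnik in
\cite{KM3}. The obstacle is that $X$ has infinite variance. They therefore
construct a second, truncated process from the exit law of a square. They
estimate the mean exit time of the square by a double Fourier series, and they
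bound the quadratic variation of the truncated process from above and from
below. Noncoexistence requires in addition a long analysis of the lower bound,
modeled on \cite{DP}.

The work closest to ours is that of D\"oring and Mytnik \cite{DM}, who found a
much simpler argument for the analogous model with \emph{negatively
correlated} noises. They express mixed second moments through two chains that
are killed when they meet (see also \cite{HO}), and they pass to the limit with
the help of moments of order greater than two. For the uncorrelated model
considered here, those moments are infinite. The purpose of this paper is to
show that the killed chains nevertheless give both theorems of \cite{KM3}. The
missing moment bound is replaced by one inequality for planar Brownian motion.

\subsection{Results}

Write $M_t=(M_{1,t},M_{2,t}):=\sum_{k\in S}X_t(k)$ and $m=(m_1,m_2):=M_0$. The
processes $X_{i,t}(k)-\int_0^t\CA X_{i,s}(k)\,ds$ are martingales \cite{KM2},
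and the drift terms cancel on summing over $k$. So $M_1$ and $M_2$ are
nonnegative martingales, and
\[
Z=(Z_1,Z_2):=\lim_{t\to\infty}M_t
\]
exists almost surely. If $m_i=0$, then $Z_i=0$. We therefore assume
throughout that $m_1m_2>0$.

The criteria of \cite{KM3} involve the following kernels (with $0\log0=0$):
\begin{gather}
p_s:=a_s^T(\A+\A^T)a_s,\qquad
G_{p,\log}(k,l):=\int_0^\infty p_s(k,l)\bigl(1+|\log p_s(k,l)|\bigr)\,ds,
\label{Ep}\\
\bar G_t:=\int_0^t a_{s/2}^T\,a_{s/2}\,ds,\qquad
\bar G_t^*:=\sup_{k\in S}\bar G_t(k,k).\label{EG}
\end{gather}

\begin{theorem}[Coexistence]\label{T1}
Let $x_1=\1_{\{l_1\}}$ and $x_2=\1_{\{l_2\}}$, where $l_1\ne l_2$. If
$G_{p,\log}(l_1,l_2)<1$, then $\P[Z_1>0,\,Z_2>0]>0$.
\end{theorem}

\begin{theorem}[Noncoexistence]\label{T2}
If
\begin{equation}\label{Ec}
c:=\inf_{k,l\in S}\,\liminf_{t\to\infty}\frac{\bar G_t(k,l)}{\bar G_t^*}>0,
\end{equation}
then $Z_1Z_2=0$ almost surely, for every initial state of finite total mass.
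\end{theorem}

Both theorems follow from the next one. Let $\xi$ and $\eta$ be independent
Markov chains with $q$-matrix $\CA^T$ and initial distributions $x_1/m_1$ and
$x_2/m_2$, and let
\[
\sigma:=\inf\{t\ge0:\ \xi_t=\eta_t\}
\]
be their meeting time. We write $\P_{k,l}$ and $\E_{k,l}$ when the chains start
at $k$ and $l$ instead.

\begin{theorem}\label{T3}
\textup{(i)} For every initial state of finite total mass,
\begin{equation}\label{Emain}
\E[Z_1Z_2]\le m_1m_2\,\P[\sigma=\infty].
\end{equation}
\textup{(ii)} Equality holds in \eqref{Emain} if there is a continuous function
$g:[0,\infty)\to(0,1]$ with
\begin{equation}\label{Eg}
\int_0^\infty g(s)\,ds<\infty\qquad\text{and}\qquad
\E\Bigl[\log\frac1{g(\sigma)};\ \sigma<\infty\Bigr]<\infty.
\end{equation}
\end{theorem}

\begin{remark}
(i) Theorems \ref{T1} and \ref{T2} contain Theorems 1 and 2 of \cite{KM3}.
There, $G_{p,\log}(l_1,l_2)$ is required to be below an unspecified threshold,
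and noncoexistence is proved under the additional hypothesis
$\sup_k\A(k,k)<1$.

(ii) The kernel $p_s$ in \eqref{Ep} is the one that arises in the heuristics
and in the variance computation of \cite{KM3}. The definition printed there
reads $a_s(\A+\A^T)a_s^T$. The two agree if $\A$ commutes with $\A^T$, in
particular for symmetric kernels and for random walks on Abelian groups. In
general the transposes must be placed as in \eqref{Ep}. Indeed, let
$S=\{1,2,3\}$ and let every jump lead to $3$. The printed kernel then vanishes
at $(1,2)$ for all $s$, but the chains meet almost surely, so $Z_1Z_2=0$ by
\eqref{Emain}.

(iii) The choice $g(s)=(1+s)^{-2}$ gives equality in \eqref{Emain} whenever
$\E[\log(1+\sigma);\,\sigma<\infty]$ is finite. For simple random walk on
$\mathbb Z^d$, $d\ge3$, this is always the case, by \eqref{Edens} below and the
bound $\sup_{k,l}p_s(k,l)=O(s^{-d/2})$. Hence, for this walk, any two nonzero
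finite populations coexist with positive probability, however close together
they start. We do not decide whether \eqref{Eg} can be dropped for general
kernels.
\end{remark}

The idea of the proof is as follows. Resampling a site with masses $(u,v)$
lowers the expected product of the total masses by exactly $uv$, and these
losses add up to the meeting probability of the two chains, times $m_1m_2$.
Fatou's lemma then gives (i). For (ii), we replace the product by a
\emph{bounded} continuous function $\Phi_K$ with $\Phi_K(u,v)\sim uv\log K$ as
$K\to\infty$. Now a resampling costs at most $uv\log K$ plus an error that does
not depend on $K$. Since $\Phi_K$ is bounded, nothing is lost as $\ve\to0$ and
$t\to\infty$. Division by $\log K$ then removes the error.

\subsection{Organization of the paper}

Section \ref{S2} relates $X^\ve$ to the two chains. Section \ref{S3} contains
the proofs of Theorem \ref{T3}(ii) and Theorem \ref{T1}. Section \ref{S4},
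which is independent of Section \ref{S3}, contains those of
Theorem \ref{T3}(i) and Theorem \ref{T2}.

\section{The approximating process and the meeting time}\label{S2}

Let $M^\ve_t:=\sum_kX^\ve_t(k)$. Migration preserves total mass, so $M^\ve$
changes only at the times $n\ve$. Resampling preserves means, so
\begin{equation}\label{Efirst}
\E[X^\ve_{i,t}(k)]=a_tx_i(k)\qquad\text{and}\qquad \E[M^\ve_t]=m.
\end{equation}
Define the meeting time on the grid,
\[
\sigma_\ve:=\inf\{n\ve:\ n\ge1,\ \xi_{n\ve}=\eta_{n\ve}\}\ge\sigma.
\]
When the chains meet, they stay together for a positive time. Hence
$\sigma_\ve\to\sigma$ almost surely as $\ve\to0$.

The first lemma is the analogue for $X^\ve$ of the moment formula in
\cite[Theorem 1.2]{DM}. The underlying one-step computation is also used in
\cite[Section 3.3]{KO}.

\begin{lemma}\label{Lmom}
For all $t\ge0$ and $n\ge1$,
\begin{align}
\E[M^\ve_{1,t}M^\ve_{2,t}]&=m_1m_2\,\P[\sigma_\ve>t],\label{Eprod}\\
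\sum_{k\in S}\E\bigl[X^\ve_{1,n\ve-}(k)X^\ve_{2,n\ve-}(k)\bigr]
&=m_1m_2\,\P[\sigma_\ve=n\ve].\label{Ediag}
\end{align}
\end{lemma}

\begin{proof}
We claim that, for all $k,l\in S$,
\[
\E\bigl[X^\ve_{1,t}(k)X^\ve_{2,t}(l)\bigr]
=m_1m_2\,\P[\xi_t=k,\ \eta_t=l,\ \sigma_\ve>t].
\]
The two sides agree at $t=0$. Between grid times, both evolve by the semigroup
$a_s\otimes a_s$. At a grid time, the right side is set to zero for $k=l$ and
is unchanged for $k\neq l$. The same is true of the left side, because $Q_z$ is
concentrated on $E$, and because distinct sites are resampled independently
with their means preserved. This proves the claim by induction over the grid
intervals. Summing over all $k,l$ gives \eqref{Eprod}. Summing the diagonal
terms that are removed at time $n\ve$ gives \eqref{Ediag}.
\end{proof}

Call $t>0$ \emph{regular} if $\P[\sigma=t]=0$ and $X^\ve_t\to X_t$ in
distribution. By Theorem \ref{T0}, all but countably many $t$ are regular (see
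\cite[Section 3.7]{EK}).

\begin{lemma}\label{Lconv}
If $t$ is regular, then $M^\ve_t\to M_t$ in distribution as $\ve\to0$.
\end{lemma}

\begin{proof}
The masses in a finite set $F\subset S$ converge in distribution. By
\eqref{Efirst}, the expected mass of type $i$ outside $F$ equals
$\sum_{k\notin F}a_tx_i(k)$ for every $\ve$. By Fatou's lemma, it is at most
this number for $X_t$. This bound tends to zero as $F\uparrow S$.
\end{proof}

\section{Coexistence of types, proof of Theorem \ref{T1}}\label{S3}

We bound the cost of one resampling in Section \ref{S3.1} and add up the costs
in Section \ref{S3.2}. In Section \ref{S3.3}, we verify \eqref{Eg} under the
hypothesis of Theorem \ref{T1}.

\subsection{Brownian motion in the quadrant}\label{S3.1}

For $K\ge1$ and $z=(u,v)\in(0,\infty)^2$ with Euclidean norm $|z|$, let
\[
W_K(z):=uv\log\frac{K}{|z|}-\frac{u^2}{2}\arctan\frac vu
-\frac{v^2}{2}\arctan\frac uv ,
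\]
and let $W_K:=0$ on $E$. With $\zeta=u+\mathrm{i}v$, we have
$W_K(z)=\frac12\operatorname{Im}\bigl(\zeta^2\log(K/\zeta)\bigr)-\frac\pi4v^2$.
Therefore
\begin{equation}\label{ELap}
\Delta W_K=-\pi/2\qquad\text{in }(0,\infty)^2.
\end{equation}
Since $0\le\arctan s\le s$ for $s\ge0$, we also have
\begin{equation}\label{EW}
uv\log\frac{K}{e|z|}\le W_K(z)\le uv\log\frac{K}{|z|}.
\end{equation}
In particular, $W_K$ is continuous on $[0,\infty)^2$, and
\[
\Phi_K:=\max(W_K,0)
\]
is a bounded continuous function that vanishes for $|z|\ge K$.

Such logarithmic solutions of Poisson's equation in a right angle are
classical; see \cite{MD}. The function $\Phi_K$ takes over the role that the
mean exit time of a square plays in \cite{KM3}, where a cost of the order
$uv\log(K/|z|)$ already appears.

\begin{lemma}\label{Lkey}
For $w\in[0,\infty)^2$, $z=(u,v)\in[0,\infty)^2$ and $\delta\in(0,1]$,
\[
\int\Phi_K(w+y)\,Q_z(dy)\ \ge\
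\Phi_K(w+z)-uv\log\frac K\delta-\delta\,(u\wedge v).
\]
\end{lemma}

\begin{proof}
The claim is trivial if $z\in E$ or $\Phi_K(w+z)=0$, so assume that neither
holds. Start $B$ at $z$ and let
\[
\rho:=\tau\wedge\inf\{t\ge0:\ W_K(w+B_t)=0\}.
\]
For $t\le\rho$ we have $|B_t|\le|w+B_t|\le K$, and hence $W_{eK}(B_t)\ge0$ by
\eqref{EW}. By \eqref{ELap}, the function
\[
H(y):=W_K(w+y)-W_{eK}(y)
\]
is harmonic in the open quadrant. It is continuous on the closed quadrant, so
$H(B_{t\wedge\rho})$ is a bounded martingale. Since $\rho=\tau$ or
$W_K(w+B_\rho)=0$, we have
\[
\Phi_K(w+B_\tau)\ge W_K(w+B_\rho)\ge H(B_\rho).
\]
Taking expectations gives
\[
\int\Phi_K(w+y)\,Q_z(dy)\ge H(z)=\Phi_K(w+z)-W_{eK}(z).
\]
Finally, by \eqref{EW} and the inequalities $1+\log s\le s$ and
$uv/|z|\le u\wedge v$,
\[
W_{eK}(z)\le uv\Bigl(\log\frac K\delta+1+\log\frac\delta{|z|}\Bigr)
\le uv\log\frac K\delta+\delta\,(u\wedge v).\qedhere
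\]
\end{proof}

\subsection{The lower bound for the expected product}\label{S3.2}

Let $g$ satisfy \eqref{Eg}. We show that
\begin{equation}\label{Elower}
\E[Z_1Z_2]\ge m_1m_2\,\P[\sigma=\infty].
\end{equation}
Together with part (i), this is Theorem \ref{T3}(ii).

\medskip\noindent\emph{Step 1: One resampling.}
Let $y\in([0,\infty)^2)^S$ have finite total mass, and let $y'(k)$, $k\in S$,
be independent with laws $Q_{y(k)}$. Enumerate $S$ and replace $y(k)$ by
$y'(k)$ one site at a time. Apply Lemma \ref{Lkey} to each replacement,
conditionally on the earlier ones, with $z=y(k)$ and with $w$ the current total
mass at the other sites. The successive total masses converge to
$\sum_ky'(k)$, which is almost surely finite because its mean is finite. By
bounded convergence,
\begin{equation}\label{Estep}
\E\Bigl[\Phi_K\Bigl(\sum_ky'(k)\Bigr)\Bigr]\ge\Phi_K\Bigl(\sum_ky(k)\Bigr)
-\log\frac K\delta\,\sum_ky_1(k)y_2(k)-\delta\sum_k\bigl(y_1(k)\wedge y_2(k)\bigr).
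\end{equation}

\medskip\noindent\emph{Step 2: Summation over time.}
Apply \eqref{Estep}, conditionally on the past, with $y=X^\ve_{n\ve-}$ and
$\delta=g(n\ve)$. The total masses of $y$ and $y'$ are $M^\ve_{(n-1)\ve}$ and
$M^\ve_{n\ve}$, and the mean of $\sum_ky_1(k)y_2(k)$ is given by \eqref{Ediag}.
For the last sum in \eqref{Estep}, write
\[
y=a_\ve X^\ve_{(n-1)\ve}=e^{-\ve}X^\ve_{(n-1)\ve}+r.
\]
Here $r\ge0$, and $r$ has total mass $(1-e^{-\ve})M^\ve_{(n-1)\ve}$. Since
$X^\ve_{(n-1)\ve}(k)\in E$, we have $y_1(k)\wedge y_2(k)\le r_1(k)+r_2(k)$. So
the last sum has mean at most $\ve(m_1+m_2)$. Taking expectations and summing
over $1\le n\le t/\ve$, we obtain
\begin{equation}\label{Esum}
\E[\Phi_K(M^\ve_t)]\ge\Phi_K(m)
-m_1m_2\,\E\Bigl[\log\frac K{g(\sigma_\ve)};\ \sigma_\ve\le t\Bigr]
-(m_1+m_2)\sum_{1\le n\le t/\ve}\ve\, g(n\ve).
\end{equation}

\medskip\noindent\emph{Step 3: The limits.}
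Let $t$ be regular and let $\ve\to0$. The left side of \eqref{Esum} tends to
$\E[\Phi_K(M_t)]$ by Lemma \ref{Lconv}. On the right side, $\sigma_\ve$ is
replaced by $\sigma$ in the limit, because $\log(K/g)$ is bounded and
continuous on $[0,t]$ and $\P[\sigma=t]=0$. The Riemann sum tends to
$\int_0^tg(s)\,ds$. Now let $t\to\infty$ through regular times. This gives
\[
\E[\Phi_K(Z)]\ge\Phi_K(m)-m_1m_2\,\P[\sigma<\infty]\log K-C,
\]
where
\[
C:=m_1m_2\,\E\Bigl[\log\frac1{g(\sigma)};\ \sigma<\infty\Bigr]
+(m_1+m_2)\int_0^\infty g(s)\,ds
\]
is finite and does not depend on $K$. By \eqref{EW} and the bound
$uv\log(1/|z|)\le1$,
\[
\Phi_K(Z)\le Z_1Z_2\log K+1\qquad\text{and}\qquad
\Phi_K(m)\ge m_1m_2\log\frac K{e|m|}.
\]
Insert these bounds, divide by $\log K$ and let $K\to\infty$ to obtain
\eqref{Elower}.\qed

\subsection{Proof of Theorem \ref{T1}}\label{S3.3}

From a state $(k,l)$ with $k\ne l$, the pair $(\xi,\eta)$ jumps onto the
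diagonal at rate $(\A+\A^T)(k,l)$. Hence, under $\P_{k,l}$, the law of $\sigma$
on $[0,\infty)$ has the density
\begin{equation}\label{Edens}
\E_{k,l}\bigl[(\A+\A^T)(\xi_s,\eta_s);\ \sigma>s\bigr]
\le\E_{k,l}\bigl[(\A+\A^T)(\xi_s,\eta_s)\bigr]=p_s(k,l).
\end{equation}
The last identity also shows that $p(s):=p_s(l_1,l_2)$ is continuous with
values in $[0,2]$. Put $G:=G_{p,\log}(l_1,l_2)<1$ and
$g(s):=(p(s)+e^{-s})/3$. Then $g$ is continuous and integrable, it takes values
in $(0,1]$, and
\[
\E\Bigl[\log\frac1{g(\sigma)};\ \sigma<\infty\Bigr]
\le\int_0^\infty p(s)\log\frac3{p(s)}\,ds\le G\log3 .
\]
Thus \eqref{Eg} holds. By \eqref{Elower} and \eqref{Edens},
\[
\E[Z_1Z_2]\ge\P[\sigma=\infty]\ge1-\int_0^\infty p(s)\,ds\ge1-G>0,
\]
so both types survive with positive probability.\qed

\section{Noncoexistence of types, proof of Theorem \ref{T2}}\label{S4}

We first prove \eqref{Emain}, and then we show that \eqref{Ec} forces the two
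chains to meet.

\subsection{Step 1: The upper bound for the expected product}

For regular $t$, Lemma \ref{Lconv}, Fatou's lemma and \eqref{Eprod} give
\[
\E[M_{1,t}M_{2,t}]\le\liminf_{\ve\to0}\,m_1m_2\,\P[\sigma_\ve>t]
=m_1m_2\,\P[\sigma>t].
\]
Let $t\to\infty$ through regular times and apply Fatou's lemma once more. This
gives \eqref{Emain} and completes the proof of Theorem \ref{T3}.\qed

\subsection{Step 2: The chains meet}

Let $h(k,l):=\P_{k,l}[\sigma<\infty]$. By \eqref{EG} and the strong Markov
property at $\sigma$,
\[
\bar G_t(k,l)=2\,\E_{k,l}\Bigl[\int_0^{t/2}\1_{\{\xi_s=\eta_s\}}\,ds\Bigr]
\le h(k,l)\,\bar G_t^* .
\]
So \eqref{Ec} implies that $h(k,l)\ge c$ for all $k,l\in S$. By the Markov
property at time $t$,
\[
\P[t<\sigma<\infty]=\E[h(\xi_t,\eta_t);\ \sigma>t]\ge c\,\P[\sigma=\infty].
\]
The left side tends to zero as $t\to\infty$. Hence $\P[\sigma=\infty]=0$, and
\eqref{Emain} shows that $Z_1Z_2=0$ almost surely. This proves
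Theorem \ref{T2}.\qed

\begin{thebibliography}{9}

\bibitem{DP}
\textsc{Dawson, D. A.} and \textsc{Perkins, E. A.} (1998).
Long-time behavior and coexistence in a mutually catalytic branching model.
\textit{Ann. Probab.} \textbf{26} 1088--1138.

\bibitem{DM}
\textsc{D\"oring, L.} and \textsc{Mytnik, L.} (2013).
Longtime behavior for mutually catalytic branching with negative correlations.
In \textit{Advances in Superprocesses and Nonlinear PDEs}. Springer, New York.
Available at arXiv:1109.6105.

\bibitem{EK}
\textsc{Ethier, S. N.} and \textsc{Kurtz, T. G.} (1986).
\textit{Markov Processes: Characterization and Convergence}. Wiley, New York.

\bibitem{HO}
\textsc{Hammer, M.} and \textsc{Ortgiese, M.} (2015).
The infinite rate symbiotic branching model: from discrete to continuous space.
Available at arXiv:1508.07826.

\bibitem{KM2}
\textsc{Klenke, A.} and \textsc{Mytnik, L.} (2012).
Infinite rate mutually catalytic branching in infinitely many colonies:
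Construction, characterization and convergence.
\textit{Probab. Theory Related Fields} \textbf{154} 533--584.

\bibitem{KM3}
\textsc{Klenke, A.} and \textsc{Mytnik, L.} (2012).
Infinite rate mutually catalytic branching in infinitely many colonies: The
longtime behavior. \textit{Ann. Probab.} \textbf{40} 103--129.

\bibitem{KO}
\textsc{Klenke, A.} and \textsc{Oeler, M.} (2010).
A Trotter-type approach to infinite rate mutually catalytic branching.
\textit{Ann. Probab.} \textbf{38} 479--497.

\bibitem{MD}
\textsc{Moffatt, H. K.} and \textsc{Duffy, B. R.} (1980).
Local similarity solutions and their limitations.
\textit{J. Fluid Mech.} \textbf{96} 299--313.

\end{thebibliography}
\end{document}
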